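# EXACT DIMENSIONS OF HIGH-GRADIENT OPERATORS IN A MODEL OF CLASSICAL DIFFUSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the high moments of the local Joule dissipation for two-dimensional diffusion in a log-correlated random potential. They are the high-gradient operators through which short-range disorder enters the conductance cumulants. At one loop their exponent is a parabola in the order $s$, and turns positive when $s$ is of the order of the inverse disorder parameter $1/g$. We prove that, for $g\to0$ at fixed $gs$, the exponent is $-F(gs)/g$, with $F$ given by complete elliptic integrals. The function $F$ is increasing and grows as a squared logarithm, so none of these operators is relevant. We also find the tail of the distribution of the dissipation, which is lognormal only at its beginning.

## I. INTRODUCTION

High cumulants of the conductance of a disordered metal are described by operators with many gradients in the nonlinear $\sigma$ model [2,3]. Lerner [1] found analogous operators for non-coherent diffusion with potential random drifts. In two dimensions he obtained the one-loop exponent

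$$\alpha_s=-2(s-1)+g\,s(s-1)\tag{1}$$

for the operator with $2s$ gradients, and deduced growing high cumulants and lognormal tails. The growth sets in at $s\sim1/g$, where all loops contribute equally, so Eq. (1) cannot decide what happens there.

In $\sigma$ models the instability survives at two loops [4]. Ryu et al. [5] review the problem and show how it is tamed in certain Wess–Zumino–Witten theories. For the classical model, multifractal scaling of the gradients was derived by a non-rigorous renormalization argument in Ref. [6]. Rigorous work has established the resistance and exit-time exponents [7], tightness at weak disorder [8], and a weak-disorder scaling limit [9]. The closest result is Theorem C of Armstrong, Bou-Rabee and Kuusi [9], a one-sided bound on the probability that the dissipation concentrates. As far as we know, the exponents at $s\sim1/g$ have not been determined.

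Here we determine them for the classical model, with the system size sent to infinity before $g\to0$. The guiding ideas are the optimal fluctuation [10] and the semiclassical limit of large operators [11,12]. The proof combines the coarse-graining method of Refs. [9,13], the differential inequality of Piccinini and Spagnolo [14], and a sharp eigenvalue inequality derived below.

## II. MODEL OF CLASSICAL DIFFUSION IN A RANDOM POTENTIAL

### A. Potential disorder and local dissipation

Consider the Fokker–Planck equation $\partial_t\rho=\nabla\cdot(D\nabla\rho-\mathbf v\rho)$ with $\mathbf v=D\nabla\phi$. Its stationary solutions are $\rho=e^\phi u$, where

$$\nabla\cdot(a\nabla u)=0,\qquad a=e^\phi .\tag{2}$$

We call such $u$ *$a$-harmonic*, and write $\mathcal E(V)=\int_Va|\nabla u|^2$ for the dissipation in a region $V$.

The drift correlator $\gamma q_\alpha q_\beta/q^2$ of Ref. [1], with $g=\gamma/4\pi D^2$, gives $\phi$ the spectral density $4\pi g/q^2$. To introduce a cutoff, take a smooth radial function $\chi$, supported in $|z|<1/2$, with $\int\chi^2=1$. Let $W$ be white noise on $\mathbb R^2\times(0,\infty)$, and put

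$$\phi_{r,R}(z)=\sqrt{2g}\int_r^R\!\!\int t^{-3/2}\chi\Big(\frac{z-y}{t}\Big)W(dy,dt),\tag{3}$$

with $\phi_{r,R}=0$ for $r\ge R$. The covariance is $2g\int_r^R\kappa(z/t)\,dt/t$, where $\kappa=\chi*\chi$ vanishes for $|z|\geq1$ and $|\kappa|\le\kappa(0)=1$.

The field $\phi_{r,R}$ has range of dependence $R$, and rescaling $z,r,R$ together preserves its law. Disjoint intervals of scales give independent fields. The spectral density is at most $4\pi g/q^2$, with equality for $(r,R)=(0,\infty)$. Thus, if $W$ is replaced by a function $w\in L^2$,

$$\|\nabla\phi_{r,R}[w]\|_2^2\le4\pi g\,\|w\|_2^2 .\tag{4}$$

Our potential is $\phi=\phi_{1,\infty}$. It is defined up to a constant, which drops out of all results.

The sample is $(-L,L)^2$, with $L=2^N$. We impose $u=\pm1$ on its vertical sides and insulate the horizontal ones. Let $\mu(V)$ be the fraction of the total dissipation that occurs in $V$.

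Now multiply the symmetric part of the hopping rates, and hence $a$, by $1+\delta_b$ in each unit cell $b$. To first order, the logarithm of the conductance changes by $\sum_b\mu(b)\delta_b$. If the $\delta_b$ are independent with $s$-th cumulant $g^{(s)}$, this change has $s$-th cumulant $g^{(s)}\sum_b\mu(b)^s$ at fixed $\phi$. The bulk high-gradient operators and the corresponding tail are therefore measured by

$$S_s(L)=\Big\langle\sum_b\mu(b)^s\Big\rangle,\qquad P_\nu(L)=\mathbb P\Big\{\max_b\mu(b)\ge L^{-2\nu}\Big\},\tag{5}$$

where $b$ runs over the unit cells of $(-L/2,L/2)^2$. Let $\alpha_s^+$ and $\alpha_s^-$ be the upper and lower limits of $\ln S_s/\ln L$ as $L\to\infty$. Without disorder both equal $-2(s-1)$.

### B. The scaling function

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and let $k'=\sqrt{1-k^2}$. Define

$$x=\frac{2(\mathsf E-k'^2\mathsf K)}{\pi k'},\qquad F=\Big(\frac{2k\mathsf K}{\pi}\Big)^2,\qquad \nu=\frac{2k'\mathsf K}{\pi},\qquad I=F-2x\nu .\tag{6}$$

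As $k$ grows, $x$ and $F$ increase from $0$ to $\infty$, while $\nu$ decreases from $1$ to $0$. This defines the functions $F(x)$ and $I(\nu)$.

**Theorem.** *For every $x>0$ and every $0<\nu<1$,*

$$\lim_{g\to0}\ g\,\alpha^\pm_{x/g}=-F(x),\tag{7}$$

$$\lim_{g\to0}\ \limsup_{L\to\infty}\Big|\,g\,\frac{\ln P_\nu(L)}{\ln L}+I(\nu)\Big|=0 .\tag{8}$$

*Moreover, for all sufficiently small $g$ and simultaneously for all $s>1$,*

$$\alpha_s^+\le-\tfrac12F(1)\min(s-1,\,1/g)<0.\tag{9}$$

Sections III and IV contain the proof. The constants $C,c>0$ never depend on $g$ or $L$.

## III. LARGE-SCALE BEHAVIOUR OF THE TRANSPORT COEFFICIENTS

However small $g$ is, the contrast of $a$ is unbounded as $L\to\infty$. We need to show that the short scales can be neglected, even for events of probability $e^{-C/g}$.

### A. Coarse-grained conductivity and resistivity

Write $(\cdot)_Q$ for the mean over a square $Q$. Following Ref. [13], define two symmetric matrices by

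$$e\cdot A(Q)e=\min_{u\in e\cdot z+H^1_0(Q)}(a|\nabla u|^2)_Q,\qquad e\cdot B(Q)e=\max_{u\in H^1(Q)}(2e\cdot\nabla u-a|\nabla u|^2)_Q .\tag{10}$$

The optimizers $u_D^Q$ and $u_N^Q$ are $a$-harmonic. The mean gradient and mean flux are $(e,Ae)$ for $u_D^Q$ and $(Be,e)$ for $u_N^Q$. Pairing them with any $a$-harmonic $u$ and using the Cauchy–Schwarz inequality gives

$$|(\nabla u)_Q|^2\le|B|\,(a|\nabla u|^2)_Q,\qquad|(a\nabla u)_Q|^2\le|A|\,(a|\nabla u|^2)_Q .\tag{11}$$

The variational formulas imply $A\ge B^{-1}$. For a partition of $Q$ into squares $Q'$, they also imply

$$A(Q;e^fa)\le\sum_{Q'}\frac{|Q'|}{|Q|}e^{\sup_{Q'}f}A(Q';a),\qquad B(Q;e^fa)\le\sum_{Q'}\frac{|Q'|}{|Q|}e^{-\inf_{Q'}f}B(Q';a).\tag{12}$$

By duality, $e\cdot Ae$ is the maximum of $(2e\cdot J-|J|^2/a)_Q$ over divergence-free $J$. In the plane such $J$ are rotated gradients, so $A(Q;a)$ is $B(Q;1/a)$ rotated by $\pi/2$ [15]. For $a=\exp\phi_{r,R}$, isotropy and the symmetry $\phi\to-\phi$ then give $\langle A\rangle=\langle B\rangle=\beta\mathbb 1$, with $\beta\ge1$.

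We set

$$\Gamma(Q)=\max(|A(Q)|,|B(Q)|)\ge1,\qquad\Lambda(Q)=\sup_{j\ge0}\,2^{-j/2}\max_{Q'}\Gamma(Q'),\tag{13}$$

where $Q'$ runs over the $4^j$ dyadic subsquares of $Q$ of generation $j$.

### B. Convergence of the solutions

**Lemma 1.** *Let $U$ be a connected Lipschitz domain tiled by finitely many equal dyadic squares, each with $\Lambda(\cdot\,;a_n)\le C$. Let $u_n$ be $a_n$-harmonic in $U$, with zero mean and $\mathcal E_n(U)\le C$. Put $J_n=a_n\nabla u_n$.*

*(i) Suppose that the means of $\nabla u_n$ and $J_n$ over every dyadic square tend to those of $V,J\in L^{3/2}(U)$. Then $u_n\to u$ in $L^2$ and $\nabla u=V$. For $\zeta$ smooth up to the boundary,*

$$\int\zeta\cdot\nabla u_n\to\int\zeta\cdot V,\qquad\int\zeta\cdot J_n\to\int\zeta\cdot J,\qquad\int u_n\,\zeta\cdot J_n\to\int u\,\zeta\cdot J .\tag{14}$$

*(ii) Suppose instead that $f$ is bounded or belongs to $H^1(U)$, and that for every dyadic square*

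$$\limsup|A(Q;a_n)|\le(e^f)_Q,\qquad\limsup|B(Q;a_n)|\le(e^{-f})_Q .\tag{15}$$

*Then (i) applies along a subsequence, with $J=e^f\nabla u$ and $\int_Ue^f|\nabla u|^2\le\lim\mathcal E_n(U)$. In addition, $a_n|\nabla u_n|^2\to e^f|\nabla u|^2$ weakly as measures inside $U$.*

*Proof.* Let $\Pi_j$ average over the dyadic squares of side $2^{-j}$, for $j\ge j_0$, where $2^{-j_0}$ is the side of the tiles. Put

$$\|V\|_-=\sum_j2^{-j/2}\|\Pi_jV\|_2,\qquad\|\zeta\|_+=\|\zeta\|_2+\sup_j2^{j/2}\|\zeta-\Pi_j\zeta\|_2 .$$

Multiplication by a smooth function is bounded in $\|\cdot\|_+$. The expansion

$$\int V\cdot\zeta=\int\Pi_{j_0}V\cdot\zeta+\sum_{j>j_0}\int\Pi_jV\cdot(\Pi_j-\Pi_{j-1})\zeta\tag{16}$$

gives $|\int V\cdot\zeta|\le C\|V\|_-\|\zeta\|_+$.

On a square $Q$ of side $2^{-j}$, solve $\nabla\cdot\Psi=u-(u)_Q$ with $\Psi\in H^1_0(Q)$ and $\|\nabla\Psi\|_2\le C\|u-(u)_Q\|_2$, by Bogovskii's theorem. Applying (16) on $Q$ to $\int\nabla u\cdot\Psi$ gives the multiscale Poincaré inequality [13],

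$$\|u-(u)_Q\|_{L^2(Q)}\le C\sum_{i\ge j}2^{-i}\|\Pi_i\nabla u\|_{L^2(Q)} .$$

The same argument works on $U$. Summing over squares, we obtain $\|u-(u)_U\|_+\le C\|\nabla u\|_-$.

By (11), $\|\Pi_j\nabla u_n\|_2$ and $\|\Pi_jJ_n\|_2$ are at most $C2^{j/4}$. In case (i), dominated convergence therefore gives $\nabla u_n\to V$ and $J_n\to J$ in $\|\cdot\|_-$. Hence $u_n\to u$ in $\|\cdot\|_+$, and (14) follows. The last integral exists because $u\in W^{1,3/2}\subset L^6$.

In case (ii), choose a subsequence along which all dyadic means converge, and let $M(Q)=\lim\mathcal E_n(Q)$. The functions $V_j=\lim\Pi_j\nabla u_n$ form a martingale. By (11) and (15),

$$\int_Q|V_j|^2/\Pi_j(e^{-f})\le M(Q)$$

whenever the side of $Q$ is at least $2^{-j}$. Trudinger's inequality gives $e^{\pm f}\in L^q$ for all $q<\infty$, so the martingale is bounded in $L^{3/2}$. Its limit obeys $\int_Qe^f|V|^2\le M(Q)$. In the same way $\int_Qe^{-f}|J|^2\le M(Q)$, and $\nabla\cdot J=0$.

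For $0\le\eta\in C_c^\infty(U)$, part (i) now yields

$$\frac12\int\eta\,(e^f|V|^2+e^{-f}|J|^2)\le\lim\int\eta\,a_n|\nabla u_n|^2=-\int u\,\nabla\eta\cdot J=\int\eta\,V\cdot J .$$

The last step follows by mollifying $u$. Mollifications converge in $L^2_{\rm loc}(e^f)$ because $e^f$ is a Muckenhoupt $A_2$ weight, by Trudinger's inequality on each square. The displayed inequality forces $J=e^fV$. ∎

### C. Stability against short-scale disorder

We alternate homogenization with the addition of new scales, as in Ref. [9]. The moments must here be controlled up to order $1/g$.

**Lemma 2.** *Let $a$ be a smooth positive stationary random field with range of dependence $2^{-m}$. Suppose that every square of side $2^{-i}$, $0\le i\le m$, has $\langle A\rangle=\langle B\rangle=\beta_i\mathbb 1$ and $\langle\Lambda^2\rangle\le C$. Then $\beta_0\le1+o(1)$ as $m\to\infty$, uniformly over such fields.*

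*Proof.* Suppose this fails along a sequence of fields. The $\beta_i$ are bounded, and nondecreasing by (12). With $n=\lfloor\sqrt m\rfloor$, we can thus choose $i\le m-n$ such that $\beta_{i+n}-\beta_i\to0$. Along a subsequence, $\beta_i\to\beta>1$.

Rescale a square of side $2^{-i}$ to the unit square $Q_0$, and fix a dyadic $Q\subset Q_0$. The matrix $A(Q)$ is bounded above by the average of $A$ over its subsquares of side $2^{-n}$. That average tends to $\beta\mathbb 1$ in $L^2$, by finite dependence. Since also $\langle A(Q)\rangle\to\beta\mathbb 1$, we have $A(Q)\to\beta\mathbb 1$ in $L^1$. The same holds for $B(Q)$. We can therefore select a deterministic sequence of media with $\Lambda(Q_0)$ bounded and $A(Q),B(Q)\to\beta\mathbb 1$ for all dyadic $Q$.

Fix a unit vector $e$ and let $v^Q=u_N^Q-u_D^Q$. On $Q$, its mean gradient, flux and dissipation are $Be-e$, $e-Ae$ and $e\cdot(A+B)e-2$. Orthogonality in (10) gives, for the squares of any one generation,

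$$\sum_Q\int_Qa\,|\nabla u_D^{Q_0}-\nabla u_D^Q|^2=\sum_Q|Q|\,e\cdot A(Q)e-e\cdot A(Q_0)e\to0,$$

and likewise for $u_N$ and $B$. By (11), the three means of $v^{Q_0}$ over every dyadic square thus tend to $(\beta-1)e$, $(1-\beta)e$ and $2(\beta-1)$. But Lemma 1(i) identifies the limiting dissipation with the product of the first two, which is negative. This is a contradiction. ∎

**Lemma 3.** *There is $\epsilon_g\to0$ such that the following holds for small $g$, all $r>0$, and all integers $8\le p\le c/g$. In the medium $\exp\phi_{r,1}$, a square $Q$ of side $2^{-j}$, $j\geq0$, satisfies*

$$\langle\Gamma(Q)^p\rangle\le2\exp\{(j+1)(p\,\epsilon_g+Cgp^2)\}.\tag{17}$$

*Proof.* Let $M_p(r)=\|\Gamma(Q_0)\|_p$, the norm being over the disorder, and let $\langle A(Q_0)\rangle=\beta(r)\mathbb 1$.

For $t\ge2^{-j}$, the oscillation of $\phi_{t,1}$ over $Q$ has mean $O(\sqrt g)$ and Gaussian concentration with variance $O(g)$. Indeed, successive octaves of scales contribute a geometric series. The value at one point has variance $O(gj)$. Hence

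$$\big\|\exp\sup\nolimits_Q|\phi_{t,1}|\big\|_p\le\exp\{C(j+1)(\sqrt g+gp)\}.\tag{18}$$

By (12), independence and scaling, $\|\Gamma(Q)\|_p$ is at most the right side of (18) times $M_p(2^jr)$. It therefore suffices to prove

$$M_p(r)\le2^{1/p}\exp(\epsilon_g+Cgp).\tag{19}$$

This is trivial for $r\ge1$. Assume it for all $r'\ge2r$, so that $M_8(r')\le2$. Put $m=\lceil4\log_2(1/g)\rceil$ and $\ell=2^{-m}$.

*The mean.* Consider the medium $\exp\phi_{r',\ell}$ with $r'\ge r$, and a square of side between $\ell$ and $1$. By (12) and (18), its subsquares of generation $j$ have $\|\Gamma\|_8\le2e^{C(j+1)\sqrt g}$. Consequently

$$\langle\Lambda^8\rangle\le C\sum_j4^j\,2^{-4j}e^{Cj\sqrt g}\le C,$$

and Lemma 2 applies. Restoring the scales above $\ell$ multiplies the mean by at most $e^{Cm\sqrt g}$. To see this, use (18) with $p=g^{-1/2}$ and sum over the $4^m$ squares of side $\ell$. Thus $\beta(r')\le1+\epsilon'_g$ for all $r'\ge r$, where $\epsilon'_g\to0$ does not depend on $r$.

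*The moments.* Suppose $r<\ell$. For the squares $Q\subset Q_0$ of side $\ell$, put $w_Q=\sup_Q\exp\phi_{\ell,1}$ and $A_Q=A(Q;\exp\phi_{r,\ell})$. Then

$$A(Q_0)\le\beta(r/\ell)\,\ell^2\sum_Qw_Q\,\mathbb 1+\ell^2\sum_Qw_Q(A_Q-\langle A_Q\rangle).\tag{20}$$

The $A_Q$ are independent of the weights and split into four independent-member families. For independent centred variables, the Marcinkiewicz–Zygmund inequality reads $\|\sum X_i\|_p^2\le Cp\sum\|X_i\|_p^2$. If $c$ is small, (18) gives $\|w_Q\|_p\le\ell^{-1/2}$. The last term of (20) therefore has norm at most

$$C\sqrt p\,\ell^{1/2}M_p(r/\ell)\le gM_p(r/\ell).$$

For the first term, $\ell^2\sum w_Q\le e^\omega Z$. Here $Z=\int_{Q_0}\exp\phi_{\ell,1}$, and $\omega$ is the largest oscillation of $\phi_{\ell,1}$ over one of the squares. Gaussian concentration gives $\|e^\omega\|_{2p}\le\exp(C\sqrt{gm}+Cgp)$. For integers $n\le1/2g$,

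$$\langle Z^n\rangle\le\ell^{-gn}\int_{Q_0^n}\prod_{i<j}\max(1,|z_i-z_j|^{-2g})\le\ell^{-gn}e^{Cgn^2}.$$

The last step integrates one variable at a time, using Hölder's inequality and $\int_{Q_0}\max(1,|z-y|^{-\tau})\,dz\le e^{C\tau}$ for $0\le\tau\le1$.

The same estimates hold for $B$, so

$$M_p(r)\le2^{1/p}\big[(1+\epsilon'_g)\,e^{C\sqrt{gm}+Cgp}+gM_p(r/\ell)\big].$$

For $r\ge\ell$ this bound holds too, since there is no short-scale field. The induction for (19) closes with $e^{\epsilon_g}=(1+\epsilon'_g)e^{C\sqrt{gm}}/(1-2g)$. ∎

We use two consequences, both uniform in $r$. Put $\xi=\ln\Lambda(Q_0)$ and $\Upsilon(t)=\min(t,t^2)$. Summing (17) over subsquares gives $\langle e^{p\xi}\rangle\le4\exp(p\epsilon_g+Cgp^2)$, after decreasing $c$ if necessary. Taking $p\approx c\min(t,1)/g$ gives $\mathbb P(\xi>t)\le4e^{-2c_1\Upsilon(t)/g}$ for $t\ge2\epsilon_g+C\sqrt g$, with some $c_1>0$. Hence

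$$\ln\big\langle e^{c_1\Upsilon(\xi)/g}\big\rangle=o(1/g).\tag{21}$$

Taking instead $p\approx g^{-1/2}$, we find for each fixed $\delta>0$ that

$$\mathbb P\big\{\Gamma(Q')\le e^{\delta(j+1)}\text{ for all }j\text{ and all }Q'\subset Q_0\text{ of generation }j\big\}\to1 .\tag{22}$$

## IV. MESOSCOPIC FLUCTUATIONS OF THE DISSIPATION

In this section $x,F,\nu,I$ are related by Eq. (6).

### A. The optimal fluctuation

For $f\in H^1$ on the unit circle, let $\nu[f]^2$ be the lowest nonzero eigenvalue of $-e^{-f}\partial_\theta e^f\partial_\theta$. In the medium $e^{f(\theta)}$, the slowest-decaying solution behaves as $|z|^{\nu[f]}$. The Gaussian cost of this medium per unit of $\ln|z|$ is $\mathcal I[f]/g$, where $\mathcal I[f]=\frac1{8\pi}\oint f'^2d\theta$.

**Lemma 4.** *Every such $f$ satisfies*

$$\mathcal I[f]+2x\,\nu[f]\ge F.\tag{23}$$

*Equality holds for a smooth, even, $\pi$-periodic $f_*$ with $\nu[f_*]=\nu$ and $\mathcal I[f_*]=I$. It has an eigenfunction $\Theta_*$, with eigenvalue $\nu^2$, which has the sign of $\cos\theta$.*

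*Proof.* Let $\lambda=\nu[f]$, with real eigenfunction $\Theta$, and let $h=f'/2$. Write $e^{f/2}(\Theta,-\Theta'/\lambda)=\varrho\,(\cos\vartheta,\sin\vartheta)$. The eigenvalue equation becomes

$$\vartheta'=\lambda-h\sin2\vartheta,\qquad\varrho'/\varrho=h\cos2\vartheta .\tag{24}$$

The vector $(\Theta,-e^f\Theta'/\lambda)$ lies in the same quadrant and rotates strictly counterclockwise. So $\vartheta$ gains at least $2\pi$ around the circle.

Introduce the positive function

$$p_\lambda(\vartheta)=\frac{2\big(\sqrt{\lambda^2+F\sin^22\vartheta}-\lambda\big)}{\sin^22\vartheta},$$

which solves $\frac14p_\lambda^2\sin^22\vartheta+\lambda p_\lambda=F$. By (24),

$$h^2-p_\lambda\vartheta'+F=\big(h+\tfrac12p_\lambda\sin2\vartheta\big)^2\ge0 .\tag{25}$$

Averaging over $\theta$ gives $\mathcal I[f]\ge\bar p(\lambda)-F$, where $\bar p$ is the mean of $p_\lambda$ over $\vartheta$. The function $\bar p$ is convex.

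At $\lambda=\nu$, the square root equals $(2\mathsf K/\pi)\Delta(2\vartheta)$, with $\Delta(y)=\sqrt{1-k^2\cos^2y}$. Integration by parts gives

$$\int_0^{\pi/2}\frac{\Delta-k'}{\sin^2y}\,dy=\mathsf K-\mathsf E,\qquad\int_0^{\pi/2}\frac{1-k'/\Delta}{\sin^2y}\,dy=\frac{\mathsf E-k'^2\mathsf K}{k'} .$$

Therefore $\bar p(\nu)=8\mathsf K(\mathsf K-\mathsf E)/\pi^2=F+I$ and $\bar p\,'(\nu)=-2x$. Convexity yields $\mathcal I[f]\ge I-2x(\lambda-\nu)$, which is (23).

To attain equality, solve $\vartheta'=(2\mathsf K/\pi)\Delta(2\vartheta)$ with $\vartheta(0)=0$. The solution is odd and satisfies $\vartheta(\theta+\pi/2)=\vartheta(\theta)+\pi/2$. Set $f_*'=-p_\nu\sin2\vartheta$. Then the first equation (24) holds with $\lambda=\nu$, and (25) vanishes, so $\mathcal I[f_*]=I$.

The symmetries of $\vartheta$ make $f_*$ and $\varrho$ even and $\pi$-periodic. Thus $\Theta_*=e^{-f_*/2}\varrho\cos\vartheta$ is an eigenfunction with the required sign. This shows $\nu[f_*]\le\nu$, and (23) excludes strict inequality. ∎

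### B. Upper bound on the moments

We next show that no fluctuation does better than $f_*$, whatever its dependence on the radius or its short-scale structure.

Let $\mathbb D_r$ be the disc $|z|<r$. For an integer $m$, put $\ell=2^{-m}$ and $\mathcal A_m=\{\frac12+4\ell<|z|<1-4\ell\}$. For smooth $f,\psi$, define

$$\mathcal Q=\frac1{8\pi}\int_{\mathcal A_m}|\nabla f|^2,\qquad\mathcal N=\ell^2\int_{\mathcal A_m}|\nabla^2f|^2+\sum_Q\Upsilon\big(\ln\Lambda(Q;e^\psi)\big),$$

where the sum is over the dyadic squares of side $\ell$ in $\mathcal A_m$.

**Lemma 5.** *For each $\epsilon>0$ there is $m$ such that, for all $f,\psi$, every nonconstant $e^{f+\psi}$-harmonic function of finite dissipation in $\mathbb D_1$ satisfies*

$$x\ln\frac{\mathcal E(\mathbb D_{1/2})}{\mathcal E(\mathbb D_1)}\le-F\ln2+\epsilon+\mathcal Q+\epsilon\,\mathcal N .\tag{26}$$

*Proof.* Otherwise take counterexamples with $m\to\infty$. The left side is nonpositive, so $\mathcal Q_m$ and $\mathcal N_m$ are bounded. Subtract constants from the $f_m$ and pass to a subsequence. Then $f_m\to f$ weakly in $H^1_{\rm loc}$ of the annulus $\mathcal A=\{\frac12<|z|<1\}$, and

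$$\frac1{8\pi}\int_{\mathcal A}|\nabla f|^2\le\liminf\mathcal Q_m .$$

By Trudinger's inequality, $e^{\pm f_m}\to e^{\pm f}$ in every $L^q_{\rm loc}$. Normalize $\mathcal E_m(\mathbb D_1)=1$.

We check the hypotheses of Lemma 1(ii) on tiled domains exhausting $\mathcal A$. On each square $Q$ of side $\ell$, set $\omega=\operatorname{osc}_Qf_m+\ln\Lambda(Q;e^{\psi_m})$. Sobolev's inequality gives

$$(\operatorname{osc}_Qf_m)^2\le C\int_Q\big(|\nabla f_m|^2+\ell^2|\nabla^2f_m|^2\big).$$

Hence the step function $\omega$ is bounded and tends to zero in measure. For a dyadic $Q'$ of side $2^{-j}\ge\ell$, Eq. (12) gives

$$|A(Q')|\le(e^{f_m+\omega})_{Q'},\qquad|B(Q')|\le(e^{-f_m+\omega})_{Q'} .$$

This proves (15), and the $L^4$ bound on $e^{|f_m|}$ gives $\Gamma(Q')\le C2^{j/2}$. For smaller squares the same bound follows from $\sup_Qe^{|f_m|}\le C\ell^{-1/2}$ and the bound on $\Lambda(Q;e^{\psi_m})$.

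Along a further subsequence, the dissipation converges to a probability measure on the closed unit disc. In $\mathcal A$ it has density $e^f|\nabla u|^2$. Let $y(t)$ be its mass in $|z|<e^t$. Test the equation with radial functions that are constant near the inner disc, and use (14). For almost every $t\in(-\ln2,0)$ we obtain

$$y=\oint e^fu\,u_t\,d\theta,\qquad\oint e^fu_t\,d\theta=0,\qquad y'=\oint e^f(u_t^2+u_\theta^2)\,d\theta .$$

We now argue as in Ref. [14]. Subtract from $u$ its weighted mean on the circle. With $f_t=f(e^t,\cdot)$, the definition of $\nu[f_t]$ gives

$$y\le\frac1{\nu[f_t]}\Big(\oint e^fu_\theta^2\Big)^{1/2}\Big(\oint e^fu_t^2\Big)^{1/2}\le\frac{y'}{2\nu[f_t]} .$$

Integrating this inequality and applying (23) on each circle, we get

$$x\limsup\ln\mathcal E_m(\mathbb D_{1/2})\le-2x\int\nu[f_t]\,dt\le-F\ln2+\liminf\mathcal Q_m .$$

This contradicts the failure of (26). ∎

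Put the origin at the centre of a cell $b$. For $m\le i<N$, apply (26), rescaled, in $\mathbb D_{2^i}$. Use $f=\phi_{\ell_i,\infty}$ and $\psi=\phi_{1,\ell_i}$, where $\ell_i=2^{i-m}$. The product of the dissipation ratios is at least $\mu(b)$.

Fix $0<\sigma<1$. Since $\mu\le1$, we may lower the power $x/g$ to $\sigma^2x/g$. Hölder's inequality then gives

$$\big\langle\mu(b)^{x/g}\big\rangle\le e^{-\sigma^2(F\ln2-\epsilon)(N-m)/g}\,\Big\langle e^{\frac\sigma g\sum\mathcal Q_i}\Big\rangle^{\sigma}\Big\langle e^{\frac{\sigma^2\epsilon}{(1-\sigma)g}\sum\mathcal N_i}\Big\rangle^{1-\sigma}.\tag{27}$$

We use an elementary Gaussian bound. If a nonnegative quadratic form satisfies $X[w]\le\frac\sigma2\|w\|_2^2$, then diagonalization gives

$$\ln\langle e^{X[W]}\rangle\le\langle X\rangle/(1-\sigma).\tag{28}$$

For the first average in (27), let $\Sigma=\{(y,t):t>2^{i(y)-m}\}$, where $2^{i(y)-1}\le|y|<2^{i(y)}$. We claim that $\phi_{\ell_i,\infty}=\phi_{0,\infty}[1_\Sigma W]$ on $2^i\mathcal A_m$. Take $z$ there and $|y-z|\le t/2$. If $t\le4\ell_i$, then $i(y)=i$. If $t>4\ell_i$, then $2^{i(y)-m}\le2^{1-m}(2^i+t/2)<t$. This proves the claim.

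The annuli are disjoint, so (4) gives $g^{-1}\sum\mathcal Q_i[w]\le\frac12\|w\|_2^2$. By (28), the first average is at most $e^{C_{m,\sigma}N}$.

For the second average, separate the two terms of $\mathcal N$ by the Cauchy–Schwarz inequality. The first term obeys

$$\sum_i\ell_i^2\|\nabla^2\phi_{\ell_i,\infty}[w]\|_2^2\le Cg\sum_i\ell_i^2\Big(\int_{\ell_i}^\infty\frac{\|w(\cdot,t)\|_2}{t^{3/2}}dt\Big)^2\le Cg\sum_i\int_{\ell_i}^\infty\frac{\ell_i}{t}\|w(\cdot,t)\|_2^2\,dt\le Cg\|w\|_2^2,$$

with $C$ independent of $m$. Hence (28) applies once $\epsilon$ is small, depending only on $\sigma$.

The second term is a sum of at most $4^{m+1}N$ variables. They split into four families, each with independent members. For small $\epsilon$, Hölder's inequality and (21) bound their contribution by $\exp\{4^mN\,o(1/g)\}$.

Summing over cells adds a factor $L^2$. Let $N\to\infty$, then $g\to0$, then $\epsilon\to0$, and finally $\sigma\to1$. The result is

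$$\limsup_{g\to0}\,g\,\alpha^+_{x/g}\le-F(x).\tag{29}$$

### C. Lower bound on the moments

We first construct an event on which the disorder is weak at every scale around the origin. Let $R_i=(-2^i,2^i)^2$. The frame $R_{i+1}\setminus R_i$ consists of twelve squares of side $2^i$. For $0\le i<N$, let $\mathcal G_i$ be the event that:

1. in the medium $\exp\phi_{1,2^i}$, each of the twelve squares satisfies the inequalities in (22);
2. $|\phi_{2^i,2^{i+1}}|+2^i|\nabla\phi_{2^i,2^{i+1}}|\le\delta$ on $R_{i+1}$.

Let $\mathcal G_N$ be the event that $L|\nabla\phi_{L,\infty}|\le\delta$ on $R_N$.

For fixed $\delta$, these events have probabilities tending to $1$ as $g\to0$, uniformly in $i$ and $N$. The last is independent of the rest. Each other $\mathcal G_i$ involves only the noise with $2^{i-1}\le\max(|y|_\infty,t)\le2^{i+2}$, so it is independent of all but four of the events.

Once each failure probability is below $2^{-5}$, the Lovász local lemma gives $\mathbb P(\mathcal G)\ge2^{-N-1}$ for $\mathcal G=\bigcap\mathcal G_i$. By the duality of Sec. III A, $\mathcal G$ is invariant under $W\to-W$.

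Fix $n\le N$, and choose the additive constant so that $\phi_{2^n,\infty}(0)=0$. On $\mathcal G$ we then have $|\phi_{2^n,\infty}|\le C\delta$ in $R_n$. For small $\delta$, every dyadic $Q\subset R_n$ of side $2^{n-j}$ satisfies

$$\Gamma(Q;e^\phi)\le e^{C\delta(j+1)}.\tag{30}$$

Indeed, if $Q$ lies in the $i$-th frame, it has generation $j-(n-i)$ there, and the intermediate scales add at most $\delta(n-i)$ to the potential. If $Q\subset R_0$, then $j\ge n$ and $|\phi|\le\delta n+C\delta$ on $Q$. Any remaining $Q$ has a corner at the origin. It is partitioned into squares of the preceding kinds with geometrically decreasing areas, and (12) applies.

Now we add the optimal fluctuation. Let $f_L$ be $f_*(\theta)$ for $2\le|z|\le2L$, cut off smoothly over one octave at each end. Then $\frac1{8\pi}\int|\nabla f_L|^2=I\ln L+O(1)$.

Write $Tw=\phi_{1,\infty}[w]$, and take $w=(4\pi g)^{-1}T^*(-\nabla^2f_L)$. The spectral density gives

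$$\tfrac12\|w\|_2^2\le\frac1{8\pi g}\int|\nabla f_L|^2,\qquad Tw=f_L+\frac1{2\pi}\Big(\int_0^1\kappa(\cdot/t)\frac{dt}t\Big)*\nabla^2f_L .$$

The kernel in parentheses is integrable and supported in the unit disc. Hence $|Tw-f_L|\le C/(1+|z|^2)$. The Cameron–Martin formula and the symmetry of $\mathcal G$ give

$$\mathbb P(W-w\in\mathcal G)=e^{-\|w\|_2^2/2}\big\langle1_{\mathcal G}\cosh(W,w)\big\rangle\ge\tfrac12e^{-C/g}L^{-I/g-1}.\tag{31}$$

On this event, $\phi$ is $Tw$ plus a field obeying (30). Rescale $R_n$ to $R_0$. By (12), any sequence of the resulting media with $\delta\to0$ and $n\to\infty$ satisfies the hypotheses of Lemma 1(ii), with $f=f_*(\theta)$.

In that limiting medium, expansion in angular eigenfunctions gives, for any finite-energy solution in $\mathbb D_1$,

$$\mathcal E(\mathbb D_r)=\sum_j\nu_jc_j^2\,r^{2\nu_j},\tag{32}$$

where the $\nu_j^2\ge\nu^2$ are the nonzero eigenvalues. Fix $\nu'>\nu$ different from all $\nu_j$, and consider the inequality

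$$\mathcal E(\mathbb D_{2^{n-1}})\ge4^{-\nu'}\mathcal E(\mathbb D_{2^n}).\tag{33}$$

We prove it at all large scales by a three-circle iteration of the type used in Ref. [16].

*Starting the iteration.* Take $n=N$ in the rescaling. The two-terminal solutions satisfy $|u|\le1$, and their dissipation is at most $4|A(R_0)|\le C$. Their boundary conditions are equivalent to

$$\int\nabla\cdot[(u-z_1)\Psi]=0,\qquad\int J\cdot\nabla\eta=0,$$

for smooth $\Psi$ tangent to the horizontal sides and smooth $\eta$ vanishing on the vertical sides. Both identities pass to the limit by (14). The limit is therefore the two-terminal solution $u_*$ for $e^{f_*}$.

By symmetry and the maximum principle, $u_*$ has the sign of $z_1$. So does $\Theta_*$, and hence the exponent $\nu$ occurs in (32). The ratio $\mathcal E(\mathbb D_{r/2})/\mathcal E(\mathbb D_r)$ for $u_*$ thus tends to $4^{-\nu}$ as $r\to0$. Consequently there is a fixed $l$ such that, for small $\delta$ and large $N$, Eq. (33) holds at $n=N-l$ and $\mu(\mathbb D_{2^{N-l}})\ge c$.

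*Continuing the iteration.* For small $\delta$ and $n$ above some fixed $n_0$, Eq. (33) at $n$ implies (33) at $n-1$. Otherwise, normalize $\mathcal E(\mathbb D_{2^n})=1$ and apply Lemma 1(ii) on domains exhausting the rescaled disc. This gives a nonconstant solution for $e^{f_*}$ with

$$\frac{\mathcal E(\mathbb D_{1/4})}{\mathcal E(\mathbb D_{1/2})}\le4^{-\nu'}\le\frac{\mathcal E(\mathbb D_{1/2})}{\mathcal E(\mathbb D_1)} .$$

By (32) and the Cauchy–Schwarz inequality, the left ratio is at least the right one, with equality only if a single exponent is present. That exponent would have to be $\nu'$, which is excluded.

Iterating gives $\mu(\mathbb D_{2^{n_0}})\ge cL^{-2\nu'}$, and this disc meets a bounded number of cells. In view of (31), for all small $g$ and large $L$,

$$\mathbb P\Big\{\max_b\mu(b)\ge cL^{-2\nu'}\Big\}\ge\tfrac12e^{-C/g}L^{-I(\nu)/g-1}.\tag{34}$$

### D. Dimensions of the operators and the tail

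Equation (34) gives $\liminf g\alpha^-_{x/g}\ge-I-2x\nu'$. Letting $\nu'\downarrow\nu$ and using (29) proves Eq. (7).

Markov's inequality, $P_\nu\le L^{2\nu x/g}S_{x/g}$, gives the upper bound in Eq. (8). For the lower bound, apply (34) with two exponents slightly below the prescribed one, and use the continuity of $I$.

Finally, $\alpha_s^+$ is convex and nonincreasing in $s$, and $\alpha_1^+\le0$. By (7), $\alpha^+_{1/g}\le-F(1)/2g$ for small $g$. Convexity for $1<s\le1/g$ and monotonicity for $s\ge1/g$ give Eq. (9). The Theorem is proved.

## V. COMPARISON WITH THE ONE-LOOP RESULTS

Expanding Eq. (6) at the two ends of its range gives

$$F(x)=2x-\frac{x^2}2+\frac{x^3}8-\frac{x^4}{64}+O(x^5),\qquad F(x)\sim\frac4{\pi^2}\ln^2x\quad(x\to\infty).\tag{35}$$

In the language of the loop expansion, the term $x^{n+1}$ is the highest power of $s$ at $n$ loops, so $F$ sums these terms to all orders. The first two give the parabola $\alpha_s\approx-2s+gs^2/2$.

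This coefficient can be checked directly. To first order, a Fourier mode $\phi_{\mathbf q}$ changes $\ln(e^\phi|\nabla u|^2)$ by $-\phi_{\mathbf q}\cos2\theta_{\mathbf q}$, where $\theta_{\mathbf q}$ is measured from the applied field. The total variance is $g\ln L$, which gives $gs^2/2$.

The coefficient quoted in Eq. (1) is twice as large. There the operator is written in terms of the density, for a perturbation of $D$ at fixed drift. Our theorem concerns the perturbation that preserves detailed balance, as random symmetric hopping rates do, and we have not traced the factor of two further.

The parabola turns back at $gs=2$ and changes sign at $gs=4$. A positive exponent is already excluded by $\sum_b\mu(b)\le1$, but that constraint does not say what replaces the parabola. Equation (7) shows that there is neither a turning point nor a plateau: $F$ keeps increasing for all $gs$.

For the tail, Eq. (6) gives

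$$I(\nu)\sim2(1-\nu)^2\quad(\nu\to1),\qquad I(\nu)\sim\frac4{\pi^2}\ln^2\frac1\nu\quad(\nu\to0).\tag{36}$$

The first form is the lognormal law $\ln P\approx-\ln^2(\mu L^2)/(2g\ln L)$. It is accurate only while $\ln(\mu L^2)\ll\ln L$. The lognormal law would give a finite exponent to the event that one cell takes a finite share of the dissipation, whereas the true rate $I(\nu)$ diverges as $\nu\to0$.

Theorem C of Ref. [9], which covers all dimensions and non-Gaussian potentials, gives an upper bound with exponent of order $(1-\nu)^2/(g|\ln g|)$ for $\nu\ge1/2$. For the planar Gaussian model, Eq. (8) gives matching upper and lower bounds with the exact exponent $I(\nu)/g$, for all $0<\nu<1$.

## VI. CONCLUSION

We have obtained the dimensions of the high-gradient operators in the classical diffusion model throughout the regime $s\sim1/g$, where the one-loop approximation fails. They are governed by a scale-invariant fluctuation with two conducting and two insulating sectors. Its profile solves a pendulum equation, and the resulting elliptic integrals and logarithms resemble those of the folded string [12]. All the operators with $s>1$ are irrelevant at weak disorder.

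The results concern the bulk dissipation. We have not found the exact behaviour for $s\to\infty$ at fixed $g$, nor the boundary exponents, nor the full distribution of the conductance. The proof relies on the positivity of the dissipation and on planar duality, so it does not carry over to the quantum problem. It does give an example in which a one-loop instability of the same form disappears when the leading terms are summed.
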